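\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathrm G}
\newcommand{\Xs}{X^s_\Omega}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The fractional Schr\"odinger equation with weighted integrable data.
The energy space approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D\'{\i}az, G\'omez-Castro and V\'azquez
that the Dirichlet problem for $(-\Delta)^s u+Vu=f$ in a bounded domain has
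exactly one very weak solution whenever $0\le V\in L^1_{loc}(\Omega)$ and $f$ is
integrable against $\dist(\cdot,\Omega^c)^s$. All the accompanying estimates are
recovered. Existence and uniqueness each come from one choice of test function.
The proof needs no Kato inequality, no Green kernel, no product rule for
$(-\Delta)^s$ and no compactness argument.
\end{abstract}

\tableofcontents

\section{Introduction}

The best known nonlocal counterpart of the Laplacian is the operator
\begin{equation}\label{eq:lap}
 (-\Delta)^s u(x)=c_{n,s}\,P.V.\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
 \qquad 0<s<1,
\end{equation}
where $c_{n,s}>0$ is the usual normalization. This note is concerned with the
associated Schr\"odinger problem
\begin{equation}\label{eq:P}\tag{P}
 \begin{dcases}
  (-\Delta)^s u+Vu=f & \Omega,\\
  u=0 & \R^n\setminus\Omega,
 \end{dcases}
\end{equation}
in a bounded $C^2$ domain $\Omega\subset\R^n$, $n\ge2$. The potential satisfies
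$0\le V\in L^1_{loc}(\Omega)$, so it may grow at any rate towards the boundary.
With $\delta(x)=\dist(x,\Omega^c)$, the data are taken in
\[
 L^1(\Omega;\delta^s)=\{f\ \text{measurable}:\ f\delta^s\in L^1(\Omega)\}.
\]

Very weak solutions for data of this kind go back to Brezis when $s=1$ and
$V=0$, see \cite{BCMR}, and singular potentials were added to that theory in
\cite{DGR}. For $s<1$ and $V=0$ the problem was solved by Chen and V\'eron
\cite{CV}. The general case is the main result of D\'{\i}az, G\'omez-Castro and
V\'azquez \cite[Section 4]{DGV}. It is stated below as
Theorems~\ref{thm:uniq} and~\ref{thm:exist}.

The obstacle is that the test functions of the very weak formulation behave like
$\delta^s$ at the boundary, and need not be integrable against $V$. In
\cite{DGV} one first truncates $V$ and obtains a local solution in the limit. One
then shows that $u/\delta^s$ is integrable, and recovers the missing test
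functions by multiplying them by cut-offs. This last step rests on a product
formula for $(-\Delta)^s$ and on weighted pointwise bounds for the terms that it
produces. Uniqueness is derived from the Kato inequality of \cite{CV}.

Later work has gone towards greater generality. G\'omez-Castro and V\'azquez
\cite{GV} treat finite measures as data, starting from two-sided bounds for the
Green kernel. Huynh and Nguyen \cite{HN} prove a Kato inequality for a class of
Green operators. Klimsiak \cite{K} allows general Dirichlet operators and measure
potentials, and recovers the existence result of \cite{DGV} by means of additive
functionals and the fine topology.

Our aim is to show that the original theorem needs none of these tools. We solve
\eqref{eq:P} in the energy space of the full potential $V$, and we cut a test
function $\varphi\ge0$ by lowering its graph, that is, we replace it by
$(\varphi-\ee)_+$. This function has compact support in $\Omega$, its increments
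are dominated by those of $\varphi$, and it increases to $\varphi$ as
$\ee\downarrow0$. There is therefore no error term to estimate. The resulting
identity has only nonnegative terms, and monotone convergence extends it to all
nonnegative data. For uniqueness we test with the solution of a problem with
bounded potential.

\medskip

{\sc Comment.} The theorem belongs to \cite{DGV}, and the devices we use are
classical. What we contribute is the proof obtained by combining them. The space
$H^1_0\cap L^2(V\,dx)$ is the standard setting for singular potentials when
$s=1$, see \cite{DM,MO,OP}. The truncation $(\varphi-\ee)_+$ is familiar from
Dirichlet forms \cite[Theorem 1.4.2]{FOT}, and the use of truncations to justify
a test function is in the spirit of Brezis and Browder \cite{BB}. The uniqueness
argument is the duality method. Its closest precedents are due, for $s=1$, to
Orsina and Ponce \cite[Section 3]{OP} and to Ponce and Wilmet
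\cite[Section 3]{PW}, who also pass through bounded potentials. Apart from basic
properties of $H^s$, we quote only Proposition~\ref{prop:known}, which concerns
$V=0$ and bounded data.

\section{Preliminaries}\label{sec:prelim}

Functions on $\Omega$ are extended by zero to $\R^n$. The letters $c,C$ denote
positive constants that depend only on $\Omega$ and $s$, and never on the
potential. We write $t_\pm=\max\{\pm t,0\}$ and
\[
 \E(v,w)=\frac{c_{n,s}}2\iint_{\R^n\times\R^n}
 \frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{n+2s}}\,dx\,dy .
\]
The space $H^s_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$.
For our domains it consists of all $v\in L^2(\R^n)$ that vanish a.e.\ outside
$\Omega$ and have $\E(v,v)<\infty$, see \cite{FSV}. In particular,
\begin{equation}\label{eq:trunc}
 v\in H^s_0(\Omega),\ \ee\ge0\quad\Longrightarrow\quad (v-\ee)_+\in H^s_0(\Omega),
\end{equation}
because $t\mapsto(t-\ee)_+$ is $1$-Lipschitz and vanishes at $0$. We also recall
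that $\E$ is an equivalent scalar product on $H^s_0(\Omega)$, and that
$\E(v,\phi)=\int_\Omega v\,(-\Delta)^s\phi$ for $v\in H^s_0(\Omega)$ and
$\phi\in C_c^\infty(\Omega)$.

Let $W:\Omega\to[0,\infty)$ be measurable. Then
$H_W=H^s_0(\Omega)\cap L^2(\Omega;W\,dx)$ is a Hilbert space with scalar product
$\E(v,w)+\int_\Omega Wvw$. By the Riesz representation theorem, for each
$g\in L^2(\Omega)$ there is a unique $v\in H_W$ such that
\begin{equation}\label{eq:weak}
 \E(v,w)+\int_\Omega Wvw=\int_\Omega gw\qquad\forall w\in H_W .
\end{equation}
We call it the \emph{weak solution} and write $v=\G_Wg$. The operator $\G_W$ is
linear, and we abbreviate $\G=\G_0$.

\begin{lemma}\label{lem:weak}
We have $\|\G_Wg\|_{H^s(\R^n)}\le C\|g\|_{L^2}$. If $g\ge0$, then $\G_Wg\ge0$.
\end{lemma}

\begin{proof}
The bound follows by taking $w=v$ in \eqref{eq:weak}. If $g\ge0$, take
$w=v_-\in H_W$. The increments of $v_+$ and $v_-$ have opposite signs, so
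$\E(v_+,v_-)\le0$. Hence $0\le\int_\Omega gv_-\le-\E(v_-,v_-)$, and $v_-=0$.
\end{proof}

\begin{proposition}\label{prop:known}
{\rm (a) (Ros-Oton and Serra \cite[Proposition 1.1]{RS})} If
$\psi\in L^\infty(\Omega)$, then $\G\psi\in C^s(\R^n)$ and
$\|\G\psi\|_{C^s(\R^n)}\le C\|\psi\|_{L^\infty}$.

\noindent{\rm (b) (Getoor \cite{Ge})} There is $\kappa=\kappa(n,s)>0$ such that,
for every ball $B_R(z)$, the function $b(x)=\kappa(R^2-|x-z|^2)_+^s$ satisfies
$(-\Delta)^sb=1$ in $B_R(z)$.
\end{proposition}

\section{Dirichlet problem without potential. The test functions}

The test functions of \cite{DGV} form the space
\[
 \Xs=\{\varphi\in C^s(\R^n):\ \varphi=0\ \text{in }\R^n\setminus\Omega,\quad
 (-\Delta)^s\varphi\in L^\infty(\Omega)\},
\]
where $(-\Delta)^s\varphi$ is understood as a distribution in $\Omega$. The two
lemmas of this section are well known, see for instance \cite{S,RS} and
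\cite[Section 7]{DGV}. We prove them for completeness.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $D\subset\R^n$ be open and let $h\in C_c(\R^n)$ satisfy $(-\Delta)^sh=0$ in
$\mathcal D'(D)$ and $h\le0$ outside $D$. Then $h\le0$.
\end{lemma}

\begin{proof}
Suppose that $M=\max h>0$. The set $K=\{h\ge M/2\}$ is a compact subset of $D$.
Let $h_\ee=h*\rho_\ee$ be a mollification with $\ee<\dist(K,D^c)$ and
$|h_\ee-h|<M/4$. Then $h_\ee\in C_c^\infty(\R^n)$ attains a positive maximum at
some $x\in K$, and \eqref{eq:lap} gives $(-\Delta)^sh_\ee(x)>0$. But the equation
for $h$, tested with $\rho_\ee(x-\cdot)$, says that $(-\Delta)^sh_\ee(x)=0$.
\end{proof}

\begin{lemma}\label{lem:test}
The operator $\G$ maps $L^\infty(\Omega)$ onto $\Xs$, and
$(-\Delta)^s\G\psi=\psi$ in $\Omega$. Moreover,
\begin{equation}\label{eq:bdry}
 |\G\psi|\le C\|\psi\|_{L^\infty}\,\delta^s
 \qquad\text{and}\qquad \G1\ge c\,\delta^s .
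\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in L^\infty(\Omega)$. By \eqref{eq:weak}, $(-\Delta)^s\G\psi=\psi$ in
$\mathcal D'(\Omega)$. Since $\G\psi$ vanishes outside $\Omega$,
Proposition~\ref{prop:known}(a) gives $\G\psi\in\Xs$ and the first bound.
Conversely, if $\varphi\in\Xs$ and $\psi=(-\Delta)^s\varphi|_\Omega$, then
Lemma~\ref{lem:max} applied to $\pm(\varphi-\G\psi)$ shows that $\varphi=\G\psi$.

Let $r>0$ be a radius for the uniform interior ball condition. Every $x\in\Omega$
lies in a ball $B_R(z)\subset\Omega$ with $R\ge r$ and $R-|x-z|=\delta(x)$.
Indeed, take $B_{\delta(x)}(x)$ if $\delta(x)\ge r$, and otherwise the interior
ball of radius $r$ tangent at the boundary point nearest to $x$. Let $b$ be as in
Proposition~\ref{prop:known}(b). Since $\G1\ge0$, Lemma~\ref{lem:max} applies to
$b-\G1$ in $B_R(z)$, and gives $\G1(x)\ge b(x)\ge\kappa r^s\delta(x)^s$.
\end{proof}

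\section{Schr\"odinger problem with nonnegative potentials}\label{sec:main}

Throughout this section $0\le V\in L^1_{loc}(\Omega)$.

\begin{definition}[\cite{DGV}]
Let $f\in L^1(\Omega;\delta^s)$. A \emph{very weak solution} of \eqref{eq:P} is a
function $u\in L^1(\Omega)$, zero outside $\Omega$, such that
$Vu\delta^s\in L^1(\Omega)$ and
\begin{equation}\label{eq:vw}\tag{P$_{\rm vw}$}
 \int_\Omega u\,(-\Delta)^s\varphi+\int_\Omega Vu\varphi=\int_\Omega f\varphi
 \qquad\forall\varphi\in\Xs .
\end{equation}
\end{definition}

By Lemma~\ref{lem:test}, condition \eqref{eq:vw} says exactly that
\begin{equation}\label{eq:dual}
 \int_\Omega u\psi+\int_\Omega Vu\,\G\psi=\int_\Omega f\,\G\psi
\end{equation}
for every $\psi\in L^\infty(\Omega)$. We work with this form.

\begin{theorem}[Uniqueness]\label{thm:uniq}
For each $f\in L^1(\Omega;\delta^s)$, problem \eqref{eq:P} has no more than one
very weak solution.
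\end{theorem}

\begin{proof}
The difference $w$ of two solutions is a very weak solution with datum $0$. Let
$\chi$ be the indicator function of $\{w>0\}$, and put
\[
 V_k=\min\{V,k\},\qquad \zeta_k=\G_{V_k}\chi,\qquad \psi_k=\chi-V_k\zeta_k .
\]
As $V_k$ is bounded, $H_{V_k}=H^s_0(\Omega)$, and \eqref{eq:weak} reads
$\zeta_k=\G\psi_k$. By Lemma~\ref{lem:weak} we have $\zeta_k\ge0$, hence
$\psi_k\le1$, hence $\zeta_k\le\G1\le C\delta^s$. In particular $\psi_k$ is
bounded, and we may use it in \eqref{eq:dual}. This gives
\[
 \int_\Omega w_+=-\int_\Omega(V-V_k)\,w\,\zeta_k
 \le C\int_{\{V>k\}}V|w|\delta^s .
\]
The right-hand side tends to $0$ as $k\to\infty$, since
$Vw\delta^s\in L^1(\Omega)$. Thus $w\le0$, and by symmetry $w=0$.
\end{proof}

\subsection{Square integrable data}

The next statement takes the place of the local solutions and of the
approximation of test functions in \cite[Section 3]{DGV}.

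\begin{proposition}\label{prop:key}
If $0\le f\in L^2(\Omega)$, then $u=\G_Vf$ satisfies \eqref{eq:dual} for every
$0\le\psi\in L^\infty(\Omega)$.
\end{proposition}

\begin{proof}
Let $\varphi=\G\psi\ge0$ and $\varphi_\ee=(\varphi-\ee)_+$ for $\ee>0$. Since
$\varphi$ is continuous and vanishes outside $\Omega$, the function $\varphi_\ee$
is bounded and has compact support in $\Omega$. By \eqref{eq:trunc} and the local
integrability of $V$, it belongs to $H_V$. Therefore
\[
 \E(u,\varphi_\ee)+\int_\Omega Vu\varphi_\ee=\int_\Omega f\varphi_\ee .
\]
Let $\ee\downarrow0$, so that $\varphi_\ee\uparrow\varphi$. As $u,f\ge0$, the two
integrals over $\Omega$ pass to the limit by monotone convergence. As
$|\varphi_\ee(x)-\varphi_\ee(y)|\le|\varphi(x)-\varphi(y)|$ and
$u,\varphi\in H^s_0(\Omega)$, dominated convergence gives
$\E(u,\varphi_\ee)\to\E(u,\varphi)$. Finally,
$\E(u,\varphi)=\int_\Omega u\psi$ by the definition of $\G\psi$.
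\end{proof}

\subsection{General data $f\in L^1(\Omega;\delta^s)$}

Following \cite{DGV}, we denote by $\varphi_\delta$ the very weak solution of
\eqref{eq:P} with $V=0$ and $f=\delta^{-s}$. It exists by item (i) below, because
$\delta^{-s}\in L^1(\Omega;\delta^s)$.

\begin{theorem}[Existence and estimates]\label{thm:exist}
Let $0\le V\in L^1_{loc}(\Omega)$ and $f\in L^1(\Omega;\delta^s)$.

\noindent{\rm (i)} Problem \eqref{eq:P} has a very weak solution $u$, and
\[
 \|u\|_{L^1}+\|Vu\delta^s\|_{L^1}\le C\|f\delta^s\|_{L^1}.
\]

\noindent{\rm (ii)} The solution is nonnegative whenever $f$ is.

\noindent{\rm (iii)} When $f\varphi_\delta\in L^1(\Omega)$, we have
$u/\delta^s\in L^1(\Omega)$ and
\[
 \|u/\delta^s\|_{L^1}+\|Vu\varphi_\delta\|_{L^1}\le\|f\varphi_\delta\|_{L^1}.
\]

\noindent{\rm (iv)} When $f\in L^2(\Omega)$, we have $u=\G_Vf\in H^s_0(\Omega)$
and $\|u\|_{H^s(\R^n)}\le C\|f\|_{L^2}$.
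\end{theorem}

\begin{proof}
(1) Suppose first that $f\ge0$, and let $f_m=\min\{f,m\}$. By
Lemma~\ref{lem:weak}, the functions $\G_Vf_m$ are nonnegative and increase with
$m$. Call their limit $u$. Proposition~\ref{prop:key} and monotone convergence
give \eqref{eq:dual} for every $0\le\psi\in L^\infty(\Omega)$. Taking $\psi=1$ and
using \eqref{eq:bdry}, we find
\[
 \int_\Omega u+c\int_\Omega Vu\delta^s\le C\int_\Omega f\delta^s<\infty .
\]
So all the terms of \eqref{eq:dual} are finite, and by linearity the identity
holds for every $\psi\in L^\infty(\Omega)$. Thus $u$ is a nonnegative very weak
solution, which proves (ii).

(2) For general $f$, let $u_1,u_2$ be the solutions of step (1) for the data
$f_+,f_-$. Then $u=u_1-u_2$ is a very weak solution with datum $f$. Adding the
identities \eqref{eq:dual} for $u_1$ and $u_2$, and using $|u|\le u_1+u_2$, we get
\begin{equation}\label{eq:master}
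 \int_\Omega|u|\psi+\int_\Omega V|u|\,\G\psi\le\int_\Omega|f|\,\G\psi
 \qquad\forall\,0\le\psi\in L^\infty(\Omega).
\end{equation}
The choice $\psi=1$, together with \eqref{eq:bdry}, completes the proof of (i).

(3) Let $\psi_m=\min\{\delta^{-s},m\}$. Step (1) with zero potential shows that
$\G\psi_m\uparrow\varphi_\delta$. Putting $\psi=\psi_m$ in \eqref{eq:master} and
letting $m\to\infty$, we obtain (iii) by monotone convergence.

(4) If $f\in L^2(\Omega)$, then $\min\{f_\pm,m\}\to f_\pm$ in $L^2(\Omega)$. By
Lemma~\ref{lem:weak}, $u_1=\G_Vf_+$ and $u_2=\G_Vf_-$. Hence $u=\G_Vf$, and the
same lemma gives the bound in (iv).
\end{proof}

\section{Comments and extensions}

\subsection{The role of the hypotheses}

Local integrability of $V$ is used only once, to see that $\varphi_\ee\in H_V$ in
Proposition~\ref{prop:key}. Uniqueness holds for every measurable
$V:\Omega\to[0,\infty)$. The smoothness of $\Omega$ enters
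Section~\ref{sec:main} only through \eqref{eq:trunc} and Lemma~\ref{lem:test}.

\subsection{The classical Laplacian}

Section~\ref{sec:main} also applies to $s=1$, with
$\E(v,w)=\int_\Omega\nabla v\cdot\nabla w$ and test space
$\G(L^\infty(\Omega))$. The continuity of $\G\psi$ and the bounds \eqref{eq:bdry}
then follow from $W^{2,p}$ regularity and Hopf's lemma. In
Proposition~\ref{prop:key} one uses that
$\nabla\varphi_\ee=\mathbf 1_{\{\varphi>\ee\}}\nabla\varphi$ converges to
$\nabla\varphi$ in $L^2$.

\subsection{Measures as data}

It is remarked in \cite{DGV}, without proof, that $f$ may be replaced by a measure
$\mu$ with $\int_\Omega\delta^s\,d|\mu|<\infty$. This is true of
Theorem~\ref{thm:uniq}, whose proof involves only the homogeneous problem. It is
not true of Theorem~\ref{thm:exist}, as is known from \cite{GV,K}, and a standard
scaling argument shows why.

Let $0\in\Omega$, let $V=|x|^{-2s}\in L^1(\Omega)$, and let $\mu$ be the Dirac
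mass at $0$. A very weak solution would satisfy $Vu\in L^1(\Omega)$. Test with
$\phi(x/\ee)$, where $\phi\in C_c^\infty(\R^n)$, $\phi(0)=1$ and $\ee$ is small.
The fractional Laplacian of this function is bounded in absolute value by a
multiple of $\ee^n(\ee+|x|)^{-n-2s}\le V(x)$. By dominated convergence, the
left-hand side of \eqref{eq:vw} tends to $0$ as $\ee\to0$, while the right-hand
side equals $1$. Hence there is no solution. The finite measures for which a
solution exists are characterized in \cite{K}.

\bigskip

\noindent{\sc Keywords.} Fractional Laplacian, singular potentials, very weak
solutions, weighted data, truncation, duality.

\noindent{\sc Mathematics Subject Classification.} 35R11, 35J10, 35D30, 35J75.

\end{document}
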